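\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\ind}{\operatorname{ind}}
\numberwithin{equation}{section}

\begin{document}
\title[Two Reeb orbits of bounded period]{Two periodic Reeb orbits of bounded period on arbitrarily pinched convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a convex hypersurface in $\R^{2n}$, $n\geq2$, which lies between two concentric spheres carries two distinct simple periodic Reeb orbits whose periods are bounded in terms of the two radii alone. The ratio of the radii is arbitrary. The bound depends neither on the dimension nor on the curvature, and no non-degeneracy is assumed.
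\end{abstract}
\maketitle

\section{Introduction}

Let $\om(u,v)=\langle Ju,v\rangle$ be the standard symplectic form on $\R^{2n}$. By a \emph{convex hypersurface} we mean the boundary $\Sigma$ of a compact convex set with the origin in its interior, where $\Sigma$ is smooth and has positive definite second fundamental form. The 1-form $\alpha_x=\frac12\om(x,\cdot)$ restricts to a contact form on $\Sigma$. Its Reeb vector field is the multiple of $J\nu_\Sigma$ on which $\alpha$ equals $1$, where $\nu_\Sigma$ is the exterior normal. The period of a periodic Reeb orbit $\gamma$ equals its \emph{action} $\A(\gamma)=\int_\gamma\alpha$. Two orbits are \emph{distinct} if their images differ.

We say that $\Sigma$ is \emph{pinched} between the radii $r$ and $R$ if $r\leq|x|\leq R$ for all $x\in\Sigma$. In the language of Albers, Gutt and Hein \cite{AGH}, $\Sigma$ is then a pinched graphical hypersurface in the prequantization bundle $\mathcal O(-1)\to\C\mathrm P^{n-1}$. Their theorem, like that of Ekeland and Lasry \cite{EL}, provides several orbits together with a bound on their periods, but only if $R/r<\sqrt2$. We prove that for two orbits no restriction on the ratio is needed.

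\begin{Thm}\label{thm:main}
For every $\lambda\geq1$ there is a constant $L(\lambda)$ with the following property. Let $n\geq2$ and let $\Sigma\subset\R^{2n}$ be a convex hypersurface pinched between $r$ and $R$ with $R/r\leq\lambda$. Then $\Sigma$ carries two distinct simple periodic Reeb orbits $\gamma_1,\gamma_2$ with
\[
\pi r^2\leq\A(\gamma_1)\leq\A(\gamma_2)\leq L(\lambda)\,\pi r^2 .
\]
\end{Thm}

Ellipsoids show that $L(\lambda)\geq\lambda^2$, so the dependence on $\lambda$ cannot be dropped. Since the hypothesis is a $C^0$-condition, the second orbit cannot escape to infinite period when $\Sigma$ degenerates, for instance to a polytope.

\begin{Cor}\label{cor:body}
Every compact convex set $K\subset\R^{2n}$, $n\geq 2$, with the origin in its interior has a Hausdorff neighborhood $\mathcal U$ and a constant $T$ such that every convex hypersurface bounding a set in $\mathcal U$ carries two distinct simple periodic Reeb orbits of period at most $T$.
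\end{Cor}

For Hamiltonian systems we obtain two families of normal modes whose periods are bounded uniformly in the energy.

\begin{Cor}\label{cor:modes}
Let $H\colon\R^{2n}\to\R$, $n\geq2$, be convex, and smooth with positive definite Hessian away from the origin. Assume that $a|x|^2\leq H(x)\leq b|x|^2$ with $0<a\leq b$. Then every positive energy level contains two distinct periodic solutions of $\dot x=J\nabla H(x)$ of period at most $\frac{2\pi}{b}L\big(\sqrt{b/a}\big)$.
\end{Cor}

\begin{Rmk}
The complete analogue of the Ekeland--Lasry theorem would bound the periods of $n$ orbits. We do not prove this for $n\geq3$, and our method says nothing about starshaped hypersurfaces which are not convex. The constant $L(\lambda)$ comes from a compactness argument and is not explicit.
\end{Rmk}

Earlier multiplicity results are of two kinds. Those of the first kind control the periods but restrict the pinching. Ekeland and Lasry found $n$ orbits of period at most $\pi R^2$ if $R/r<\sqrt2$. Ambrosetti and Mancini \cite{AM} obtained fewer orbits for larger ratios; this line of argument gives two orbits as long as $R/r<\sqrt n$. Extensions beyond the convex case are due to Berestycki, Lasry, Mancini and Ruf \cite{BLMR}, Kerman \cite{Ke}, and Albers, Gutt and Hein \cite{AGH}; see also the recent work of Stalljohann \cite{St}.

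Results of the second kind need no pinching. Two orbits on every convex hypersurface were found by Ekeland and Lassoued \cite{ELa}, Ekeland and Hofer \cite{EH}, and Szulkin \cite{Sz}. Long and Zhu \cite{LZ} found $\lfloor n/2\rfloor+1$ orbits, and \c{C}ineli, Ginzburg and G\"urel \cite{CGG} reached the optimal number $n$. These proofs use high iterates, and how high they have to be depends on the linearized flow. A pinching condition gives no control of the linearized flow. For $n=2$, a bound as in Theorem \ref{thm:main} can be extracted from the argument of Cristofaro-Gardiner and Hutchings \cite{CH}, which relies on embedded contact homology. For $n\geq3$ we know of no earlier bound for the second period which holds for all pinching ratios.

Our proof uses Clarke's dual variational principle \cite{Cl}. It borrows two further ideas. Spreading a slow loop along a high iterate goes back to Hingston \cite{Hi1,Hi2} and underlies Ginzburg's proof of the Conley conjecture \cite{Gi}. Comparing a sublevel set with the one at twice the level by Smith theory is modelled on \cite{Sh,CGG}. Here the slow loops have to be inserted on a limit body which has no regularity at all. The link between the linearized flow and this limit is an index estimate which does not involve the curvature of $\Sigma$.

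\section{Basic constructions}

All homology groups have coefficients in $\Z/2$. Let $\Lambda=H^1(\R/\Z,\R^{2n})/\R^{2n}$ be the Hilbert space of loops modulo translations. For a non-empty compact convex set $K\subset\R^{2n}$ and $\gamma\in\Lambda$ we set
\[
\|v\|_K=\max_{y\in K}\om(y,v),\qquad
\ell_K(\gamma)=\int_0^1\|\dot\gamma\|_K\,dt,\qquad
\A(\gamma)=\frac12\int_0^1\om(\gamma,\dot\gamma)\,dt .
\]
The function $\|\cdot\|_K$ is sublinear. The length $\ell_K$ is non-negative and does not change when $K$ is translated. If $\partial K$ is a convex hypersurface, its Reeb orbits satisfy $\|\dot x\|_K=\om(x,\dot x)=2$.

\subsection{The dual functionals and their sublevel sets}

We mostly work with
\[
\Psi_K=\ell_K-\A,\qquad Y^t_K=\{\gamma\in\Lambda\mid\Psi_K(\gamma)<t\}.
\]
This functional is continuous, invariant under reparametrization and additive under concatenation of loops. Directly from the definitions we have
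\begin{align}
\Psi_K(\mu\gamma)&\leq\mu^2\,\Psi_{K'}(\gamma)\qquad\text{if }K\subset\mu K',\ \mu>0,\label{eq:scale}\\
\Psi_K(\gamma+w)&\leq\Psi_K(\gamma)+\int_0^1\big(\|\dot w\|_K-\om(\gamma,\dot w)\big)dt-\A(w).\label{eq:add}
\end{align}

Suppose now that $\Sigma=\partial K$ is a convex hypersurface. Put $F=\frac14\|\cdot\|_K^2$ and $E(\gamma)=\int_0^1F(\dot\gamma)dt$. \emph{Clarke's functional} is $\Cl=E/\A$, defined on $\{\A>0\}$. We use the following classical facts, see \cite{EH,Ek} or the summary in \cite[Section 2]{BBLM}.
\begin{itemize}
\item[(C1)] The critical points of $\Cl$ are the positive multiples of the periodic Reeb orbits, linearly reparametrized on $\R/\Z$. The critical value is the period, and the infimum of $\Cl$ is attained. Modulo scaling, $\Cl$ satisfies the Palais--Smale condition.
\item[(C2)] Every sublevel set $\{\Cl<t\}$ is $S^1$-equivariantly homotopy equivalent to a finite-dimensional manifold. On this manifold $\Cl$ reduces to a function with the same critical circles and indices, which is smooth near its critical set.
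\item[(C3)] The local homology of an isolated critical circle of index $i$ vanishes in degrees less than $i$. If it is non-zero in degree $i$, then it is $\Z/2$ in degrees $i$ and $i+1$ and zero otherwise.
\item[(C4)] There are critical values $s_1\leq s_2\leq\cdots$ which are monotone under inclusion of $K$. For the ball of radius $R$ the first $n$ of them equal $\pi R^2$. If $s_k=s_{k+1}$, then infinitely many distinct orbits have period $s_k$.
\end{itemize}
Statement (C3) follows from (C2) and the splitting lemma of Gromoll and Meyer \cite{GM}. Indeed, homology in degree $i$ means that the circle is a local minimum in the degenerate directions.

To compare the two functionals we introduce, for $t>0$, the open cone
\[
G^t=\{\gamma\in\Lambda\mid \ell_K(\gamma)^2<4t\,\A(\gamma)\}\supset\{\Cl<t\}.
\]

\begin{Lemma}\label{lem:compare}
Let $\partial K$ be a convex hypersurface and $0<s<t$.
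\begin{itemize}
\item[(i)] The inclusion $\{\Cl<t\}\subset G^t$ is a weak homotopy equivalence. Every compact subset of $G^t$ can be deformed inside $G^t$ into $\{\Cl<t\}$ by a homotopy which commutes with time shifts.
\item[(ii)] There is an isomorphism $\Ho_{i+1}(Y^t_K,Y^s_K)\cong\Ho_i(G^t,G^s)$. If $\theta\colon\R^{i+1}\to\Lambda$ is continuous and positively homogeneous with $\theta(S^i)\subset G^t$, then the class of $\theta$ restricted to a large ball corresponds to the class of $\theta|_{S^i}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Fix $\eps>0$. For $u\in[0,1]$ define a homeomorphism $\sigma$ of $\R$ by
\[
\sigma'=1-u+u\,\frac{\|\dot\gamma\|_K+\eps}{\ell_K(\gamma)+\eps},\qquad\int_0^1(\sigma(\tau)-\tau)\,d\tau=0 .
\]
The loop $\gamma\circ\sigma^{-1}$ depends continuously on $(u,\gamma)$ in $\Lambda$, because it does so in $C^0$ and its squared norm $\int|\dot\gamma|^2/\sigma'$ is continuous. This homotopy commutes with time shifts and preserves $\ell_K$ and $\A$. The quantity $4E(\gamma\circ\sigma^{-1})=\int\|\dot\gamma\|^2_K/\sigma'$ is convex in $u$, and at $u=1$ it is at most $\ell_K(\gamma)(\ell_K(\gamma)+\eps)$. For small $\eps$ the homotopy therefore moves a given compact subset of $G^t$ into $\{\Cl<t\}$, and it keeps a given compact subset of $\{\Cl<t\}$ inside this set.

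(ii) Let $U_0^t$ be the set of $\gamma$ with $\Psi_K(\tau\gamma)<t$ for all $\tau\in[0,1]$. Let $U_1^t$ be the set of $\gamma$ with $\A(\gamma)>0$ and $\Psi_K(\tau\gamma)<t$ for all $\tau\geq1$. Since $\Psi_K(\tau\gamma)=\tau\ell_K(\gamma)-\tau^2\A(\gamma)$, these are open sets with union $Y^t_K$ and intersection $G^t$. Scaling shows that $U_0^t$ is contractible and that $U_1^t\subset\{\A>0\}$ is a weak homotopy equivalence. Hence the pairs $(U_0^t,U_0^s)$ and $(U_1^t,U_1^s)$ are acyclic, and the Mayer--Vietoris boundary map is the desired isomorphism. To evaluate it on $\theta$, cut the ball along the unit sphere.
\end{proof}

\subsection{Concatenations}

Let $K$ be a compact convex set and let $x$ be a loop with $\ell_K(x)=2$ and $\A(x)=1$, for example a Reeb orbit of period $1$. For $z=\rho e^{2\pi i\phi}\in\C$ we put
\[
x_z(\tau)=\rho\,\big(x(\tau+\phi)-x(\phi)\big),\qquad\tau\in[0,1].
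\]
Define $\theta_k\colon\C^k\to\Lambda$ by letting $\theta_k(z)$ run through $x_{z_1},\dots,x_{z_k}$, each in time $1/k$. This map is continuous and positively homogeneous. It satisfies $\ell_K(\theta_k(z))=2\sum|z_i|$ and $\A(\theta_k(z))=\sum|z_i|^2$. Thus $\theta_k(S^{2k-1})\subset G^t$ for $t>k$, and
\begin{equation}\label{eq:theta}
\Psi_K(\theta_k(z))=k-d(z),\qquad d(z):=\sum_{i=1}^k(1-|z_i|)^2 .
\end{equation}
For $k-1<s<k<t$ and $b\geq2$, the restriction of $\theta_k$ to the polydisk $B_b=\{\max|z_i|\leq b\}$ therefore defines a class
\[
[\theta_k]\in\Ho_{2k}(Y^t_K,Y^s_K),
\]
which does not depend on $b$.

We also need the infinitesimal version of this construction. Let $x$ be a Reeb orbit of period $1$ on a convex hypersurface, and let $x^k$ be its $k$-th iterate. Up to a positive factor, the Hessian of $\Cl$ at $x^k$ is the symmetric form
\[
Q(\zeta,\eta)=\frac12\int_0^k\Big(D^2F(\dot x)[\dot\zeta,\dot\eta]-\om(\zeta,\dot\eta)\Big)dt
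\]
on $k$-periodic $H^1$-loops modulo constants. We write $\ind(x^k)$ for its index. After adding a constant, every element of the kernel of $Q$ solves the linear differential equation
\begin{equation}\label{eq:lin}
D^2F(\dot x)[\dot y,\cdot]=\om(y,\cdot).
\end{equation}
In particular, the kernel has dimension at most $2n$. Both $y=x$ and $y=\dot x$ solve \eqref{eq:lin}, because $DF(\dot x)=\om(x,\cdot)$ and $F$ is 2-homogeneous.

Fix $t_0\in\R$ and let $I_i=[t_0+i-1,t_0+i]$. Let $N_k$ be the $2k$-dimensional space of loops which agree on each of $I_1,\dots,I_k$, up to a constant, with a linear combination of $x$ and $\dot x$.

\begin{Lemma}\label{lem:hessian}
\leavevmode
\begin{itemize}
\item[(i)] If the increment of $\eta$ over every $I_i$ is $\om$-orthogonal to $x(t_0)$ and $\dot x(t_0)$, then $\eta$ is $Q$-orthogonal to $N_k$. In particular, $Q$ vanishes on $N_k$.
\item[(ii)] $\ind(x^k)\geq2k-2$.
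\item[(iii)] Let $\varphi$ be a $k$-periodic Lipschitz function and $\eta$ a $k$-periodic loop with $\dot\eta=\dot\varphi\,\dot x$. Then $\tilde\eta=\eta-\varphi\dot x$ satisfies $Q(\tilde\eta,\tilde\eta)=-\A(\eta)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The space $N_k$ is spanned by loops $\zeta$ which equal $y-y(t_0)$ on one interval $I_i$ and vanish elsewhere, where $y\in\{x,\dot x\}$. By \eqref{eq:lin} we have $2Q(\zeta,\eta)=\int_{I_i}\om(y(t_0),\dot\eta)\,dt$.

(ii) The elements of $N_k$ which are constant on $I_k$ form a subspace of dimension $2k-2$ on which $Q$ vanishes. By uniqueness for \eqref{eq:lin} it meets the kernel of $Q$ only in $0$. Hence it projects injectively to the negative eigenspace.

(iii) We have $\dot{\tilde\eta}=-\varphi\ddot x$. By \eqref{eq:lin} the first term of $Q(\tilde\eta,\tilde\eta)$ equals $\frac12\int\varphi^2\om(\dot x,\ddot x)$. Integration by parts gives
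\[
\A(\tilde\eta)-\frac12\int\varphi^2\om(\dot x,\ddot x)=-\frac12\int\om(\varphi\eta,\ddot x)=\frac12\int\om(\dot\varphi\eta+\varphi\dot\varphi\dot x,\dot x)=\A(\eta).\qedhere
\]
\end{proof}

The point of (iii) is that the right hand side does not contain $D^2F$.

\subsection{Hypersurfaces with only one short orbit}

We now determine the topology of the sublevel sets below the period of the second orbit.

\begin{Thm}\label{thm:one}
Let $\Sigma=\partial K$ be a convex hypersurface pinched between $r$ and $R$ with $R/r\leq\lambda$, and let $N\geq2$ be an integer. Assume that $x$ is a simple periodic Reeb orbit of period $1$ and that every periodic orbit of period at most $T=\lambda^2(N+2)$ is an iterate of $x$. Then
\begin{itemize}
\item[(a)] $\ind(x^k)=2k-2$ for all $k\leq N$.
\end{itemize}
Moreover, if $k\geq2$ and $k-1<s<k<t<N$ with $t\notin\Z$, then
\begin{itemize}
\item[(b)] $\Ho_{2k+1}(Y_K^t,Y_K^s)=0$;
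\item[(c)] $[\theta_k]\neq0$ in $\Ho_{2k}(Y^t_K,Y^s_K)$, provided that $k$ is a power of $2$ and $t<k+1$.
\end{itemize}
\end{Thm}

The proof has three steps.
\begin{enumerate}
\item[Step 1] The pinching bounds the time for which a homology class can survive.
\item[Step 2] It follows that the sublevel sets are homology spheres. This gives (a) and (b).
\item[Step 3] Smith theory identifies $\theta_k$ as a generator. This gives (c).
\end{enumerate}

\begin{proof}
\textbf{Step 1:} Let $\Cl_0$ be Clarke's functional of the ball of radius $\pi^{-1/2}$. Then $\pi r^2\Cl_0\leq\Cl\leq\pi R^2\Cl_0$. Both $\Cl$ and $\Cl_0$ have minimum $1$, so
\begin{equation}\label{eq:radii}
\lambda^{-2}\leq\pi r^2\leq1\leq\pi R^2\leq\lambda^2 .
\end{equation}
The set $\{\Cl_0<\tau\}$ is the negative cone of a quadratic form. It deformation retracts onto the unit sphere in the space of Fourier modes $e^{2\pi jJt}v$ with $1\leq j<\tau$. Hence it is contractible inside $\{\Cl_0<\tau+1\}$. It follows that $\{\Cl<t\}$ is contractible inside $\{\Cl<\lambda^2(t+1)\}$.

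\smallskip\noindent
\textbf{Step 2:} We prove by induction on $k\leq N$ that $\ind(x^k)=2k-2$ and that $\{\Cl<t\}$ has the homology of $S^{2k-1}$ for $k<t<k+1$. For $k=1$ this holds because the only critical set below level $2$ is the circle of minima.

Assume the claim for some $k<N$. By Step 1, the generator of $\Ho_{2k-1}(\{\Cl<k+\frac12\})$ vanishes in $\{\Cl<T\}$. For $l\geq k+2$, Lemma \ref{lem:hessian}(ii) and (C3) show that $x^l$ has no local homology in degree $2k$. So the generator has to vanish when the level $k+1$ is crossed, and $x^{k+1}$ has local homology in degree $2k$. Since $\ind(x^{k+1})\geq2k$, statement (C3) shows that the index equals $2k$ and that the local homology is $\Z/2$ in degrees $2k$ and $2k+1$. The long exact sequence now gives the claim for $k+1$.

This proves (a). By Lemma \ref{lem:compare}(i), $G^s$ has the homology of $S^{2k-3}$ and $G^t$ has the homology of an odd-dimensional sphere. Thus $\Ho_{2k}(G^t,G^s)=0$, and (b) follows from Lemma \ref{lem:compare}(ii).

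\smallskip\noindent
\textbf{Step 3:} The map $\Ho_{2k-1}(G^t)\to\Ho_{2k-1}(G^t,G^s)$ is injective. By Lemma \ref{lem:compare}(ii) it suffices to show that $\theta_k\colon S^{2k-1}\to G^t$ is non-zero in reduced homology for $k<t<k+1$. For $k=1$ this map parametrizes the circle of minima. We now pass from $k$ to $2k$.

Let $2k<t<2k+1$. The group $\Z/2$ acts on $\Lambda$ by the time shift by $\frac12$, and on $\C^{2k}=\C^k\times\C^k$ by exchanging the factors. The map $\theta_{2k}$ is equivariant. By Lemma \ref{lem:compare}(i) its restriction to the sphere is equivariantly homotopic in $G^t$ to a map $f\colon S^{4k-1}\to X:=\{\Cl<t\}$. The fixed loops are the double covers, so the fixed sets of $G^t$ and $X$ are copies of $G^{t/2}$ and $\{\Cl<t/2\}$. On fixed sets, $\theta_{2k}$ is the map $\theta_k$. By induction, the restriction of $f$ to the fixed sets is therefore non-zero in reduced cohomology.

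Choose a fixed base point. By Step 2, the reduced Borel cohomology of $X$ is a free module over $\Ho^*(B\Z/2)$ on one generator of degree $4k-1$, and the same holds for $S^{4k-1}$. If $f$ vanished on $\Ho_{4k-1}$, it would thus induce zero in reduced Borel cohomology. But by (C2) and the localization theorem \cite[Chapter VII]{Br}, restriction to the fixed sets is an isomorphism in Borel cohomology in high degrees. So $f$ would also induce zero on the fixed sets, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By (C1), all periods are at least $\pi r^2$ and the smallest one is at most $\pi R^2$. We first dispose of large dimensions. If there is only one simple orbit of period at most $\pi R^2$, then by (C4) the values $s_1,\dots,s_n$ are distinct multiples of its period. Hence $n\pi r^2\leq s_n\leq\pi R^2$. For $n>\lambda^2$ the theorem therefore holds with the constant $\lambda^2$. Only finitely many dimensions remain, and we may fix $n\geq2$.

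The plan is as follows. If the theorem fails, we obtain a limit body $K$ and a limit orbit $x$ for which (b) and (c) of Theorem \ref{thm:one} hold at all levels. We use (a) and (c) to show that $x$ is a planar curve, and that it can be translated inside $\partial K$ in all directions which are $\om$-orthogonal to its plane. As $K$ is bounded, the set $Z$ of these translations is bounded. A slow loop around $Z$ then produces a homology class which contradicts (b).

\subsection{The limit body}

Assume that no constant works in dimension $2n$. After rescaling, we find convex hypersurfaces $\partial K_j$ with orbits $x_j$ of period $1$ which satisfy the hypotheses of Theorem \ref{thm:one} with $N=N_j\to\infty$. By \eqref{eq:radii}, all $K_j$ lie between two fixed balls. Since $\|\dot x_j\|_{K_j}=2$, the loops $x_j$ are uniformly Lipschitz. Passing to a subsequence, $K_j$ converges in the Hausdorff metric to a compact convex set $K$ with the origin in its interior, and $x_j$ converges uniformly to a Lipschitz loop $x$ in $K$.

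We have $\A(x)=1$ and, by lower semicontinuity, $\ell_K(x)\leq2$. On the other hand $\|\dot x\|_K\geq\om(x,\dot x)$, and the right hand side has integral $2$. Thus $\ell_K(x)=2$, and for almost every $t$
\begin{equation}\label{eq:char}
\om\big(y-x(t),\dot x(t)\big)\leq0\qquad\forall y\in K .
\end{equation}
From now on $\theta_k$ is built from $x$, and we abbreviate $Y^t=Y^t_K$.

\begin{Lemma}\label{lem:limit}
Let $k\geq2$ be a power of $2$. Then
\begin{itemize}
\item[(A)] $[\theta_k]\neq0$ in $\Ho_{2k}(Y^t,Y^{k-1/2})$ for $k<t<k+1$;
\item[(B)] $\Ho_{2k+1}(Y^t,Y^{k-1/2})=0$ for all $t>k$.
\end{itemize}
\end{Lemma}

\begin{proof}
The functionals $\Psi_{K_j}$ converge to $\Psi_K$ uniformly on compact sets.

(A) If $\theta_k|_{B_2}$ is a relative boundary for $K$, then by compactness of chains it is one in $(Y^t_{K_j},Y^{k-1/2}_{K_j})$ for large $j$. The loops $(1-u)x+ux_j$ satisfy $\ell_{K_j}\leq2+o(1)$ and $\A=1+o(1)$, uniformly in $u\in[0,1]$. They give a homotopy of maps of pairs from $\theta_k|_{B_2}$ to the corresponding map built from $x_j$. This contradicts Theorem \ref{thm:one}(c).

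(B) A relative cycle $\xi$ lies in $(Y^{t'},Y^{s'})$ for some $k-1<s'<k-\frac12$ and some non-integer $t'\in(k,t)$. For large $j$ it also lies in $(Y^{t'}_{K_j},Y^{s'}_{K_j})$, where it bounds by Theorem \ref{thm:one}(b). Choose $\mu_j\to1$ with $K\subset\mu_jK_j$. By \eqref{eq:scale}, the rescaled cycle $\mu_j\xi$ bounds in $(Y^t,Y^{k-1/2})$ for large $j$. It is homotopic to $\xi$ in this pair.
\end{proof}

Let $S\subset\R^{2n}$ be the linear span of the vectors $x(t)-x(t')$.

\begin{Prop}\label{prop:rank}
The restriction of $\om$ to $S$ has rank $2$.
\end{Prop}

\begin{proof}
The rank is positive because $\A(x)=1$. Suppose that it is at least $4$. Write $S=U\oplus\ker(\om|_S)$, so that $U$ is symplectic and $\dim U\geq4$.

The vectors $\int_0^1g\dot x\,dt$, where $g$ is a smooth 1-periodic function with mean zero, fill $S$. Indeed, a linear form which vanishes on all of them is constant along $\dot x$, and this constant is zero since $x$ is closed. Choose a finite-dimensional space $\mathcal G$ of such functions which is mapped isomorphically onto $U$. For large $j$, the map $g\mapsto\int_0^1g\dot x_j\,dt$ takes $\mathcal G$ isomorphically onto a symplectic subspace $U_j$, and $U_j\to U$.

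Let $\pi_j$ and $\pi$ be the $\om$-orthogonal projections onto $U_j$ and $U$. Then $\A(\pi_jx_j)\to\A(\pi x)=1$. Hence there are times $t_j$ with
\[
\om\big(\pi_jx_j(t_j),\pi_j\dot x_j(t_j)\big)\geq1 .
\]
These two vectors are bounded. Along a subsequence, the $\om$-complement of their span in $U_j$ therefore converges to a non-zero symplectic subspace. So there are bounded sequences $g_j,\hat g_j\in\mathcal G$ such that the vectors $e_j=\int_0^1g_j\dot x_j\,dt$ and $f_j=\int_0^1\hat g_j\dot x_j\,dt$ are $\om$-orthogonal to $x_j(t_j)$ and $\dot x_j(t_j)$, and $\om(e_j,f_j)=1$.

Divide $[t_j,t_j+4m]$ into four intervals of integer length $m$. Let $g$ be equal to $g_j$, $\hat g_j$, $-g_j$, $-\hat g_j$ on them, in this order, and put
\[
\varphi(t)=\int_{t_j}^tg,\qquad\eta(t)=\int_{t_j}^tg\dot x_j,\qquad\tilde\eta=\eta-\varphi\dot x_j .
\]
At the times in $t_j+\Z$ the function $\varphi$ vanishes, and $\eta$ steps around the parallelogram spanned by $me_j$ and $mf_j$. Between two such times $\eta$ has bounded length. Hence $\A(\eta)\geq m^2-Cm$ with $C$ independent of $j$ and $m$. Fix $m>C$. Then $Q(\tilde\eta,\tilde\eta)<0$ by Lemma \ref{lem:hessian}(iii).

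Now let $k=8mn$. Place $2n$ copies of $\tilde\eta$ on consecutive intervals of length $4m$, and extend each of them by zero. These variations of $x_j^k$ are $Q$-orthogonal to each other. By Lemma \ref{lem:hessian}(i) with $t_0=t_j$, they are also $Q$-orthogonal to $N_k$. Together with $N_k$ they span a space of dimension $2k+2n$ on which $Q\leq0$. The kernel of $Q$ has dimension at most $2n$, so $\ind(x_j^k)\geq2k$. As $k$ does not depend on $j$, this contradicts Theorem \ref{thm:one}(a).
\end{proof}

\subsection{Inserting slow loops}

Let $D$ be the convex hull of the image of $x$, and let
\[
Z=\{w\in\R^{2n}\mid x(t)+w\in K\ \ \forall t\}.
\]
This is a compact convex set with $0\in Z$ and $D+Z\subset K$. For $w\in Z$, inequality \eqref{eq:char} gives $\om(w,\dot x)\leq0$. This function has integral zero, so it vanishes. Thus $Z$ lies in the $\om$-complement $S^\om$ of $S$. We will use the formula
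\begin{equation}\label{eq:infconv}
\|v\|_Z=\inf\Big\{\sum_i\big(\|w_i\|_K-\om(x(t_i),w_i)\big)\ \Big|\ \sum_iw_i=v\Big\},
\end{equation}
where the sums are finite and the $t_i$ are arbitrary. To see it, note that the right hand side is a finite, non-negative, sublinear function of $v$. It dominates the linear form $\om(w,\cdot)$ if and only if $\om(x(t)+w,\cdot)\leq\|\cdot\|_K$ for all $t$, that is, if and only if $w\in Z$. So \eqref{eq:infconv} follows from the Hahn--Banach theorem.

The next statement says that a loop which is spread over many turns of $x$ costs only its length with respect to $D+Z$, rather than $K$.

\begin{Prop}\label{prop:insert}
Let $y$ be a closed polygon in $\R^{2n}$ and let $\eps>0$. For all large $k$ there is a continuous map $W\colon\C^k\to\Lambda$ such that each $W(z)$ passes through the vertices of $y$ in their order, and for all $z\in\C^k$ and $s\geq0$
\begin{equation}\label{eq:insert}
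\Psi_K\big(\theta_k(z)+sW(z)\big)\leq k-\tfrac12d(z)+s\big(\ell_{D+Z}(y)+\eps\big)-s^2\big(\A(y)-\eps\big).
\end{equation}
\end{Prop}

\begin{proof}
Let $v_1,\dots,v_p$ be the edge vectors of $y$. Constants $C_i$ below depend on $y$ and $\eps$ but not on $k$, $z$ or $s$.

Take an almost optimal decomposition of $v_a$ in \eqref{eq:infconv}, and spread each $w_i$ over a short interval around $t_i$. This gives $u^a\in L^2(\R/\Z,\R^{2n})$ with
\[
\int_0^1u^a\,d\tau=v_a,\qquad\int_0^1\big(\|u^a\|_K-\om(x,u^a)\big)d\tau\leq\|v_a\|_Z+\frac\eps p .
\]
For $\zeta=\rho e^{2\pi i\phi}\in\C$ and $\bar\rho=\min(\rho,1)$ put $u^a_\zeta=\bar\rho\,u^a(\cdot+\phi)+(1-\bar\rho)v_a$. This function has integral $v_a$, is bounded in $L^2$ and depends continuously on $\zeta$. We claim that
\begin{equation}\label{eq:block}
\int_0^1\big(\|u^a_\zeta\|_K-\om(x_\zeta,u^a_\zeta)\big)d\tau\leq\|v_a\|_{D+Z}+\frac\eps p+C_1\big|1-\rho\big| .
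\end{equation}
For $\rho=1$ the left hand side is at most $\|v_a\|_Z+\frac\eps p+\om(x(\phi),v_a)$, and $\om(x(\phi),v_a)\leq\|v_a\|_D$. The claim follows because the left hand side is Lipschitz in $\rho\geq0$, uniformly in $\phi$.

Divide $\{1,\dots,k\}$ into $p$ consecutive groups of sizes $k_a\geq k/2p$. If $i$ belongs to the $a$-th group, define $W=W(z)$ on $[\frac{i-1}k,\frac ik]$ by
\[
\dot W(t)=\frac k{k_a}\,u^a_{z_i}(kt-i+1).
\]
On this interval $W$ has increment $v_a/k_a$ and Euclidean length at most $C_2/k$. So $W$ is a closed loop through the vertices of $y$, and $|\A(W)-\A(y)|\leq C_3/k$. Combining \eqref{eq:add}, \eqref{eq:theta} and \eqref{eq:block} we obtain
\[
\Psi_K\big(\theta_k(z)+sW\big)\leq k-d(z)+s\big(\ell_{D+Z}(y)+\eps\big)+\frac{C_4s}k\sum_i\big|1-|z_i|\big|-s^2\Big(\A(y)-\frac{C_3}k\Big).
\]
The term with $C_4$ is at most $\frac12d(z)+C_4^2s^2/2k$. This gives \eqref{eq:insert} for large $k$.
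\end{proof}

\begin{Prop}\label{prop:flat}
Every closed polygon $y$ satisfies $\ell_{D+Z}(y)^2\geq4\A(y)$. Moreover, $S$ is a symplectic plane, and $Z$ has non-empty interior in $V:=S^\om$.
\end{Prop}

\begin{proof}
Suppose that $y$ violates the inequality. For small $\eps$, the function
\[
q(s)=s(\ell_{D+Z}(y)+\eps)-s^2(\A(y)-\eps)
\]
has maximum less than $1$, and $q(s_0)\leq-1$ for some $s_0>0$. Let $k$ be a large power of $2$, and consider the map $(z,s)\mapsto\theta_k(z)+sW(z)$ on $B_3\times[0,s_0]$. By \eqref{eq:insert} it takes values in $Y^t$ for some $t<k+1$. It sends $\partial B_3\times[0,s_0]$ and $B_3\times\{s_0\}$ into $Y^{k-1/2}$. So $[\theta_k]=0$ in $\Ho_{2k}(Y^t,Y^{k-1/2})$, contrary to Lemma \ref{lem:limit}(A).

Suppose next that $D+Z$ has empty interior in $\R^{2n}$. Then $\om(\cdot,e)$ is constant on $D+Z$ for some $e\neq0$. Choose $f$ with $\om(e,f)=1$. The parallelogram spanned by $Me$ and $f$ has action $M$, while its length $\ell_{D+Z}$ does not depend on $M$. For large $M$ this contradicts the inequality just proved.

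So $D+Z$ has interior points. Since $D\subset x(0)+S$ and $Z\subset S^\om$, we get $S+S^\om=\R^{2n}$. Hence $S$ is symplectic and $Z$ has interior points in $S^\om$. By Proposition \ref{prop:rank}, $S$ is a plane.
\end{proof}

\subsection{Finding a class of odd degree}

We have $\R^{2n}=S\oplus V$ with $V\neq0$, since $n\geq2$. Let $\pi_S$ and $\pi_V$ be the projections. Translating $K$ and $x$ by the same vector changes neither $\Psi_K$, $\theta_k$, $Z$ nor \eqref{eq:char}. So we may assume that $D\subset S$.

We observe that $\pi_S(K)=D$. Indeed, let $y\in\pi_S(K)\setminus D$. By \eqref{eq:char} the function $\om(x-y,\dot x)$ is non-negative, and its integral is $2$. Then $x$ has positive winding number around $y$, which is impossible for a point outside its convex hull. It follows that $\ell_K=\ell_D$ on loops in $S$. Together with $D+Z\subset K$ this gives
\begin{equation}\label{eq:split}
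\Psi_K(\gamma)\geq\Psi_K(\pi_S\gamma)+\Psi_Z(\pi_V\gamma)\qquad\forall\gamma\in\Lambda .
\end{equation}

Let $c$ be the infimum of $\ell_Z(w)^2/4\A(w)$ over all loops $w$ in $V$ with $\A(w)>0$. Inscribed polygons show that it suffices to use polygons here. As $\ell_D$ vanishes on loops in $V$, Proposition \ref{prop:flat} gives $1\leq c<\infty$. We put $h(\gamma)=\ell_Z(\pi_V\gamma)$. Then \eqref{eq:split} implies
\begin{equation}\label{eq:wall}
\Psi_K(\pi_S\gamma)\leq\Psi_K(\gamma)-\Big(h(\gamma)-\frac{h(\gamma)^2}{4c}\Big).
\end{equation}

We now exhibit two chains with boundary $\theta_k$. Choose a polygon $y$ in $V$ with $\ell_Z(y)=2c$ and $\A(y)$ close to $c$. Apply Proposition \ref{prop:insert} with a small $\eps$ and with $k$ a large power of $2$. The map $\Gamma(z,s)=\theta_k(z)+sW(z)$ then satisfies
\begin{equation}\label{eq:Gamma}
\Psi_K(\Gamma(z,s))\leq k-\tfrac12d(z)+c(2s-s^2)+\tfrac18\qquad\text{for }0\leq s\leq3 .
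\end{equation}
Put $t=k+c+\frac14$ and fix $b\geq3$ with $\frac12(b-1)^2\geq c+1$. On $B_b\times[0,3]$, the map $\Gamma$ is a chain in $Y^t$ whose boundary modulo $Y^{k-1/2}$ is $\theta_k|_{B_b}$.

The second chain is $\Gamma'(z,s)=\theta_{k+1}(z,s)$ on the same domain. By \eqref{eq:theta} we have $\Psi_K(\Gamma'(z,s))=k-d(z)+2s-s^2$. So $\Gamma'$ also lies in $Y^t$, and its boundary modulo $Y^{k-1/2}$ is $\Gamma'(\cdot,0)$. This is a reparametrization of $\theta_k|_{B_b}$, and we add the reparametrizing homotopy to $\Gamma'$. All loops in $\Gamma'$ lie in $S$. We obtain a class
\[
[\Gamma+\Gamma']\in\Ho_{2k+1}(Y^t,Y^{k-1/2}).
\]

\begin{Prop}\label{prop:class}
The class $[\Gamma+\Gamma']$ is non-zero.
\end{Prop}

\begin{proof}
Cover $\Lambda$ by the open sets $O_-=\{h<2c\}$ and $O_+=\{h>2c-1\}$, and let $O=O_-\cap O_+$. On $O$ we have $h-h^2/4c\geq c-\frac14$. By \eqref{eq:wall}, the projection $\pi_S$ therefore maps $Y^t\cap O$ into $Y^{k+1/2}$, and $Y^{k-1/2}\cap O$ into $Y^{k-1/2}$. Consider its composition with the Mayer--Vietoris boundary map,
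\[
\Ho_{2k+1}(Y^t,Y^{k-1/2})\longrightarrow\Ho_{2k}(Y^t\cap O,Y^{k-1/2}\cap O)\longrightarrow\Ho_{2k}(Y^{k+1/2},Y^{k-1/2}).
\]
By Lemma \ref{lem:limit}(A) it suffices to show that $[\Gamma+\Gamma']$ is sent to $[\theta_k]$.

The function $h$ vanishes on $\Gamma'$, and $h(\Gamma(z,s))=s\,h(W(z))$. Since $W(z)$ passes through the vertices of $y$, we have $h(W(z))\geq\ell_Z(y)=2c$. Thus
\[
\sigma(z)=\frac{2c-\frac12}{h(W(z))}
\]
is a continuous function with values in $(0,1)$. The part of $\Gamma$ where $s\geq\sigma(z)$ lies in $O_+$, and the rest of $\Gamma+\Gamma'$ lies in $O_-$. So the image of our class is represented by the map $z\mapsto\pi_S\Gamma(z,\sigma(z))$ on $B_b$.

For $0\leq s\leq\sigma(z)$ the value of $h$ at $\Gamma(z,s)$ lies in $[2cs,2c]$. On this interval $h-h^2/4c\geq c(2s-s^2)$. Hence \eqref{eq:wall} and \eqref{eq:Gamma} give
\[
\Psi_K\big(\pi_S\Gamma(z,s)\big)\leq k-\tfrac12d(z)+\tfrac18 .
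\]
Decreasing $s$ from $\sigma(z)$ to $0$ is therefore a homotopy of maps $(B_b,\partial B_b)\to(Y^{k+1/2},Y^{k-1/2})$. It ends at $\theta_k$.
\end{proof}

Proposition \ref{prop:class} contradicts Lemma \ref{lem:limit}(B). So the sequence $K_j$ does not exist, and Theorem \ref{thm:main} is proved.\qed

\section{Proofs of Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:body}]
Choose $r,R>0$ such that $K$ contains the ball of radius $2r$ and lies in the ball of radius $R-r$. Let $K'$ be a compact convex set at Hausdorff distance less than $r$ from $K$. Comparing support functions shows that $K'$ lies between the balls of radii $r$ and $R$. By Theorem \ref{thm:main} we can take $T=L(R/r)\pi r^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:modes}]
For $e>0$ the level $\{H=e\}$ is a convex hypersurface pinched between $r=\sqrt{e/b}$ and $R=\sqrt{e/a}$. Theorem \ref{thm:main} provides two distinct periodic Reeb orbits of action at most $L\big(\sqrt{b/a}\big)\pi e/b$. They are reparametrizations of periodic solutions of $\dot x=J\nabla H(x)$. Convexity and $H(0)=0$ give
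\[
\alpha\big(J\nabla H(x)\big)=\tfrac12\langle x,\nabla H(x)\rangle\geq\tfrac12H(x).
\]
A solution of period $\tau$ on this level thus has action at least $\tau e/2$, and the bound follows.
\end{proof}

\end{document}
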